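# A spectral Turán theorem for directed cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Brualdi–Li conjecture, proved by Drury, identifies the digraph of even order with the largest spectral radius among those having no directed $2$-cycle. We study the same extremal problem for longer cycles. Let $k\ge 3$, and let $d$ be the least positive integer that does not divide $k$. For every $k\notin\{4,6,12,24,60\}$, we show that the maximum spectral radius of an $n$-vertex digraph with no directed $k$-cycle is $(n+\gamma(d))/d+o(1)$, where $\gamma(d)$ is an explicit integer. For large $n$, each extremal digraph is a blow-up of the directed $d$-cycle with one further vertex if $d$ is odd, and with $\log_2 d-1$ further vertices if $d$ is even. For every odd $k$, the balanced complete bipartite digraph is the only extremal digraph.

## 1 Introduction

Digraphs in this paper have no loops or parallel arcs, but may have two opposite arcs. The *Turán number* of a digraph $F$ is the largest number of arcs in an $F$-free digraph on $n$ vertices. For the directed cycle $\vec C_k$ it was determined by Zhou and Li [18]. It equals $n^2/2+O(n)$, so even the transitive tournament, which has no directed cycle at all, is asymptotically extremal.

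Degree conditions are more sensitive to $k$. Let $d=d(k)$ be the least positive integer that does not divide $k$. A *blow-up* of $\vec C_d$ has parts $V_i$, $i\in\mathbb Z_d$, and its arcs are all the pairs from $V_i$ to $V_{i+1}$. It contains no $\vec C_k$. For even $k\ge4$, Kelly, Kühn and Osthus [10] conjectured that a large oriented graph contains $\vec C_k$ if all its in-degrees and out-degrees exceed $n/d$. They proved this when $d=3$. Grzesik and Volec [8] showed that the conjecture is correct up to an additive constant, which they determined.

We consider the spectral form of the question. Let $\lambda(D)$ be the spectral radius of the adjacency matrix of $D$, and let $\mathrm{spex}(n,F)$ be its maximum over all $F$-free digraphs of order $n$. Since $\lambda(D)$ is at least the minimum out-degree, a spectral bound implies a degree bound. For undirected graphs, the problem was solved for large $n$ by Nikiforov [14] for odd cycles, and by Cioabă, Desai and Tait [4] for even cycles, confirming a conjecture from [15].

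Much less is known for digraphs. Yang and Zhang [17] asked for $\mathrm{spex}(n,F)$ in general, and treated $F=\vec C_k$ with Laplacian energy in place of spectral radius. For cycles their question is as follows.

**Problem 1.1.** Determine $\mathrm{spex}(n,\vec C_k)$ and the digraphs that attain it.

To our knowledge, only the case $k=2$ has been solved. There the maximum is attained by regular tournaments for odd $n$. For even $n$ it is attained by the tournament proposed by Brualdi and Li [2], as Drury [5] proved. We know of no earlier determination of the leading term for any $k\ge3$.

The number $d$ is always a prime power. Define
$$
(\gamma(d),\tau(d))=\begin{cases}\left(\dfrac{d^2-5}{4},\ 1\right)& d\text{ odd},\\[2mm] \left(\dfrac{d^2-1}{3}-\log_2 d,\ \log_2 d-1\right)& d\text{ even}.\end{cases}
$$

**Theorem 1.2.** *Let $k\ge3$ with $k\notin\{4,6,12,24,60\}$. Then*
$$\mathrm{spex}(n,\vec C_k)=\frac{n+\gamma(d)}{d}+o(1).$$
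*For sufficiently large $n$, every extremal digraph $D$ has a set $H$ of $\tau(d)$ vertices such that:*

*(a) $D-H$ is a blow-up of $\vec C_d$ with parts $V_i$ of size $n/d+o(n)$;*

*(b) outside $H$, each $h\in H$ has in-neighborhood $\bigcup_{i\in I_h}V_i$ and out-neighborhood $\bigcup_{j\in J_h}V_j$, for sets $I_h,J_h\subseteq\mathbb Z_d$ with $\sum_{h\in H}(|I_h||J_h|-1)=\gamma(d)$.*

*In particular, for odd $k$ and large $n$ we have $\mathrm{spex}(n,\vec C_k)=\sqrt{\lfloor n^2/4\rfloor}$, attained only by the balanced blow-up of $\vec C_2$.*

The proof rests on a bound that holds for every order and also covers $k=4$.

**Theorem 1.3.** *Let $k\ge3$ with $k\notin\{6,12,24,60\}$. If a digraph $D$ of order $n$ has no closed walk of length $k$, then $\lambda(D)\le n/d$.*

We prove Theorem 1.3 by applying the Fejér kernel to power sums of the eigenvalues, a classical device in Turán's power sum method (see [12, Chapter 5]). To pass to Theorem 1.2, we rewire a vertex of small Perron weight so that it imitates a typical vertex. This step is adapted from Cioabă, Desai and Tait [3]; see also [16]. The idea of adding a few special vertices to a blow-up, and controlling them with Kneser's theorem, is due to Grzesik and Volec [8].

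## 2 Organization and Notation

All paths, walks and cycles are directed. Let $D$ have order $n$, adjacency matrix $A$ and spectral radius $\lambda>0$. We write $\mu_1=1,\mu_2,\dots,\mu_n$ for the eigenvalues of $A/\lambda$, and put
$$r_i=|\mu_i|,\qquad S=\sum_i r_i^2,\qquad T=\frac n\lambda,\qquad p_j=\sum_i\mu_i^j=\frac{\operatorname{tr}A^j}{\lambda^j}\ge0 .$$
If $D$ has no closed walk of length $k$, then $p_j=0$ for every $j\mid k$.

Asymptotic notation refers to a sequence of digraphs with $k$ fixed, and is uniform over the vertices concerned. We call $D$ *near-cyclic* if $n\to\infty$ and there are disjoint sets $V_i$, $i\in\mathbb Z_d$, each of size $n/d+o(n)$, such that $D$ differs in $o(n^2)$ arcs from the blow-up with these parts. The *weight* of a vertex is
$$w(v)=\frac{d^2}{n^2}\deg^-(v)\deg^+(v).$$

The number $k$ is a multiple of $L=\operatorname{lcm}(1,\dots,d-1)$. By Nair [13], $L\ge2^{d-1}$ for $d\ge8$.

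Section 3 contains the inequalities for eigenvalues and sumsets. Section 4 proves Theorem 1.3 and then narrows down the structure of the extremal digraphs. Theorem 1.2 is proved in Section 5.

## 3 Lemmas from spectral theory and additive combinatorics

By Schur's triangularization theorem, a square matrix $B$ with eigenvalues $\beta_i$ can be written as $N+E$, where $N$ is normal with the same eigenvalues and $\|E\|_F^2=\|B\|_F^2-\sum|\beta_i|^2$. Here $\|\cdot\|_F$ is the Frobenius norm.

**Lemma 3.1.** *We have $S\le T$. Consequently $\operatorname{tr}A^j\le n\lambda^{j-1}$ for $j\ge2$.*

*Proof.* Suppose that $D$ is strongly connected, with positive right Perron vector $x$. The matrix $B$ with entries
$$B_{uv}=\frac{A_{uv}}{\lambda}\sqrt{\frac{x_v}{x_u}}\tag{1}$$
is similar to $A/\lambda$, and $\|B\|_F^2=\lambda^{-2}\sum_u (Ax)_u/x_u=T$. So the squared moduli of the eigenvalues of $A$ sum to at most $n\lambda$. For general $D$, add this inequality over the strong components. ∎

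For $q\ge2$ and $0\le\rho\le1$, let
$$\varphi_q(\rho)=1-\frac{1-\rho}{1+\rho}\Big(1+\frac{2\rho}q\Big)\le\frac{2\rho}{1+\rho}.$$

**Lemma 3.2.** *For all integers $q\ge2$ and $m\ge1$,*
$$q\le\sum_i\varphi_q(r_i^m)+2\sum_{j=1}^{q-1}\Big(1-\frac jq\Big)p_{jm}.\tag{2}$$

*Proof.* Let $F(\zeta)=1+2\sum_{j=1}^{q-1}(1-j/q)\operatorname{Re}\zeta^j$. For $\zeta=\rho e^{\mathrm i\theta}$ with $\rho<1$ we have $qF(\zeta)=v^*Kv$, where $v=(e^{\mathrm ia\theta})_{a=1}^q$ and $K=(\rho^{|a-b|})$ is the Kac–Murdock–Szegő matrix [9].

The matrix $(1-\rho^2)K^{-1}$ is tridiagonal, with diagonal $1,1+\rho^2,\dots,1+\rho^2,1$ and adjacent entries $-\rho$. By diagonal dominance,
$$0\prec(1-\rho^2)K^{-1}\preceq\operatorname{diag}\big(1+\rho,(1+\rho)^2,\dots,(1+\rho)^2,1+\rho\big).$$
Taking inverses gives
$$qF(\zeta)\ge2(1-\rho)+(q-2)\frac{1-\rho}{1+\rho}=q\big(1-\varphi_q(\rho)\big).$$
By continuity this also holds for $\rho=1$. Thus the numbers $F(\mu_i^m)-1+\varphi_q(r_i^m)$ are non-negative, and the one with $i=1$ equals $q$. Their sum is the right side of (2). ∎

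**Lemma 3.3.** *Let $0\le r\le1$.*

*(a) If $m\ge4$, or if $m=3$ and $q\le5$, then $\varphi_q(r^m)\le r^2-\frac14r^2(1-r)^3$.*

*(b) If $m\ge5$, then $\varphi_q(r^m)\le r^2-\frac12r^2(1-r)$.*

*(c) For every $q$, we have $\varphi_q(r^3)\le1.06\,r^2$.*

*Proof.* The function $2\rho/(1+\rho)$ is increasing. Hence (a) for $m\ge4$ and (b) follow from the identities
$$r^2-\frac{2r^4}{1+r^4}=\frac{r^2(1-r^2)^2}{1+r^4},\qquad r^2-\frac{2r^5}{1+r^5}=\frac{r^2(1-r)(1+r+r^2-r^3-r^4)}{1+r^5}.$$
For $m=3$, put $\rho=r^3$. Then
$$r^2-\varphi_q(\rho)=\frac{1-r^2}{(1+\rho)^2}\Big[(1+r^2+r^4)\Big(1+\frac{2\rho}q\Big)-(1+\rho)^2\Big].$$
We have $1+r^2+r^4=1+2\rho+r^2(1-r)^2$ and $(1+2\rho)(1+2\rho/5)\ge(1+\rho)^2$. So for $q\le5$ the bracket is at least $r^2(1-r)^2$, which completes (a). Finally, $2r/(1+r^3)$ is largest at $r^3=1/2$, where it is less than $1.06$. ∎

Taking $q=d+1$ in (2), and using Lemmas 3.1 and 3.3(a), we obtain
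$$\max_{1\le j\le d}p_{jm}\ge\frac{d+1-T}{d}\qquad\text{for every }m\ge4.\tag{3}$$

**Lemma 3.4.** *Let $D$ be $\vec C_k$-free, with $n\to\infty$ and $\lambda\ge n/d-o(n)$. Then one can delete $o(n^2)$ arcs to obtain a digraph $D'$ that has no closed walk of length $k$ and satisfies $\lambda(D')=(1-o(1))\lambda$.*

*Proof.* Let $F$ be one of the finitely many digraphs traced out by a closed walk of length $k$. Replacing each vertex of $F$ by $k$ copies gives a digraph containing $\vec C_k$. By Erdős's theorem on complete partite hypergraphs [6], a large digraph with $\Omega(n^{|V(F)|})$ copies of $F$ contains this blow-up. So $D$ has $o(n^{|V(F)|})$ copies of $F$. The removal lemma of Alon and Shapira [1] states that these can be destroyed by deleting $o(n^2)$ arcs. Doing this for each $F$ gives $D'$.

Fix $m\ge4$. For large $n$, (3) gives $j\in[m,dm]$ with $p_j\ge1/(2d)$. Only $o(n^j)$ closed walks of length $j$ were destroyed, so Lemma 3.1 gives
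$$n\lambda(D')^{j-1}\ge\frac{\lambda^j}{2d}-o(n^j).$$
Hence $\lambda(D')/\lambda\ge(3d^2)^{-1/(m-1)}$ for large $n$. As $m$ is arbitrary, the lemma follows. ∎

The constant $\gamma(d)$ comes from a problem about sumsets. Let $(X_s,Y_s)$, $1\le s\le t$, be pairs of nonempty subsets of $\mathbb Z_d$, and put $Z_s=X_s+Y_s$. Call the family *admissible* if no $Z_s$ equals $\{0\}$ and
$$k\notin(Z_1\cup\{0\})+\dots+(Z_t\cup\{0\}).$$
We use Kneser's theorem [11]: if $K$ is the stabilizer of a sum $W_1+\dots+W_t$ of nonempty subsets of a finite abelian group, then this sum has at least $\sum_s|W_s+K|-(t-1)|K|$ elements. The first step below is the argument of [8, Section 2].

**Lemma 3.5.** *An admissible family satisfies $t\le d-2$ and*
$$\sum_{s=1}^t(|X_s||Y_s|-1)\le\gamma(d).$$
*Equality is attained by some admissible family, and it forces $t=\tau(d)$.*

*Proof.* Every proper divisor of $d$ divides $k$, so every nonzero subgroup of $\mathbb Z_d$ contains $k$. A set that contains $0$ but not $k$ therefore has trivial stabilizer. Put $c_s=|Z_s\setminus\{0\}|\ge1$. Kneser's theorem gives $1+\sum c_s\le d-1$, so $t\le d-2$.

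Let $K_s$ be the stabilizer of $Z_s$, let $\ell_s=|K_s|$, and let $g_s=\max(\ell_s,2)$. Order the pairs so that $\ell_1\ge\ell_2\ge\cdots$, and put $R_s=d-c_1-\dots-c_s$. Then $d=R_0>\dots>R_t\ge2$.

If $\ell_s>1$, then $0\notin Z_s$, so $\ell_s\mid c_s$. Since $d$ is a prime power, it follows that $\ell_s$ divides $R_{s-1}$ and $R_s$. Thus $R_s\ge g_s$ for every $s\ge1$. Kneser's theorem also gives
$$|X_s+K_s|+|Y_s+K_s|\le c_s+g_s.\tag{4}$$
Define $e_s=4|X_s||Y_s|-(R_{s-1}^2-R_s^2)$. Since $4|X_s||Y_s|\le(c_s+g_s)^2$, we have
$$4\sum_s(|X_s||Y_s|-1)=d^2-R_t^2+\sum_s(e_s-4),\qquad e_s\le g_s^2-2c_s(R_s-g_s).\tag{5}$$
In particular, if $R_s>g_s$, then $e_s\le-\ell_s^2$ when $\ell_s>1$, and $e_s\le2$ when $\ell_s=1$.

*Suppose that $d=2^a$.* An index with $R_s>g_s$ has $e_s-4<0$. An index with $R_s=g_s$ has $e_s-4\le R_s^2-4$, and these $R_s$ are distinct powers of two less than $d$. So the first expression in (5) is at most $\sum_{i=1}^a(4^i-4)=4\gamma(d)$. Equality forces $(R_0,\dots,R_t)=(d,d/2,\dots,2)$, and hence $t=a-1$.

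To attain the bound, take $X_s=2^s\mathbb Z_d$ and $Y_s=2^{s-1}+2^s\mathbb Z_d$ for $1\le s\le a-1$. No nonempty sum of elements from distinct sets $Z_s$ is divisible by $d/2$, so this family is admissible.

*Suppose that $d$ is odd.* We claim that the $e_s$ with $\ell_s>1$ have sum at most $0$. Such a term can be positive only if $R_s=\ell_s$. In that case the two summands in (4) are multiples of $\ell_s$ with sum at most $R_{s-1}$. If $R_{s-1}$ is odd, this gives $4|X_s||Y_s|\le R_{s-1}^2-\ell_s^2$, that is, $e_s\le0$. If $R_{s-1}$ is even, then $s\ge2$ and $R_{s-1}\ne\ell_{s-1}$, so $e_{s-1}+e_s\le-\ell_{s-1}^2+\ell_s^2\le0$. Each positive term is therefore cancelled by its predecessor, proving the claim.

Indices with $\ell_s=1$ have $e_s\le4$, and $e_s\le2$ if also $s<t$. Hence the first expression in (5) is at most $d^2-6$ when $t\ge2$. When $t=1$ it is at most $d^2-4$ and divisible by $4$, so it is at most $d^2-5=4\gamma(d)$. When $t=0$ it is $0<4\gamma(d)$. The bound is attained by one pair with $|X_1|=(d-1)/2$ and $Y_1=\mathbb Z_d\setminus(k-X_1)$. ∎

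## 4 Structural results for extremal digraphs

Throughout this section, $k\ge3$ and $k\notin\{6,12,24,60\}$. Let $c$ be the supremum of $\lambda/n$ over all digraphs with no closed walk of length $k$. The cycle $\vec C_d$ shows that $c\ge1/d$. Our first lemma proves Theorem 1.3.

**Lemma 4.1.** *We have $c=1/d$. Along any sequence of digraphs with no closed walk of length $k$ and with $\lambda/n\to c$, the $d$ largest of the $r_i$ tend to $1$, and the sum of the squares of the others tends to $0$.*

*Proof.* Along such a sequence, $S\le T\to1/c\le d$. In Cases 1 and 2 we show that
$$T\to d,\qquad S\to d,\qquad \sum_i r_i^2(1-r_i)^3\to0.\tag{6}$$
This suffices. Indeed, if $\delta\to0$ slowly, the terms with $r_i\le1-\delta$ contribute $o(1)$ to $S$, and each other term contributes $1-o(1)$.

For $d=2,3,4,5,7$ we have $L=1,2,6,12,60$, so the following cases cover every $k$ under consideration.

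**Case 1: $k=mL$, where $m\ge4$, or $m=3$ and $d\le5$.** Here $p_{jm}=0$ for $1\le j<d$. By (2) with $q=d$ and Lemma 3.3(a),
$$d\le S-\tfrac14\sum_i r_i^2(1-r_i)^3,$$
which gives (6).

**Case 2: $d\ge8$ or $k\in\{120,180\}$.** It is enough to show that every subsequence has a further subsequence satisfying (6).

*Claim.* After passing to a subsequence, there are fixed integers $a$ and $m$, with $d\le a\le4d$ and $m\in\{5,6,7\}$, such that $p_a\ge1/d-o(1)$ and the following holds. If $b\in\{m,2m,\dots,(d-1)m\}$ does not divide $k$, then $b\ge18$ and $k$ is a non-negative integer combination of $a$ and $b$.

*Proof of the claim.* Let $k=180$. Applying (2) to the multiples of $3$ with $q=8$, and using Lemma 3.3(c), gives $8\le1.06T+p_{21}/4$. So we may take $a=21$ and $m=5$. The only value of $b$ is $25$, and $180=5\cdot21+3\cdot25$.

For the other values of $k$, (3) gives $a\in\{4,8,\dots,4d\}$ with $p_a\ge1/d-o(1)$. Then $a\nmid k$, so $a\ge d$.

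- If $k=120$, take $m=6$. Then $a\in\{16,28\}$ and $b\in\{18,36\}$, and $120=3\cdot16+2\cdot36=3\cdot28+36$.
- If $d\in\{8,9\}$, take $m=5$. Then $420\mid k$, and only $b=25$ can occur. The values $a\in\{8,16,24,32\}$ are handled by $420=10\cdot32+4\cdot25=5\cdot24+12\cdot25$. The only other possibility is $a=36$ with $d=9$, and then $k$ is a multiple of $840=15\cdot36+12\cdot25$.
- If $d\ge11$, take $m=7$ if $d$ is a power of $5$, and $m=5$ otherwise. Every prime power dividing $\gcd(a,b)$ is less than $d$: a power of $m$ divides $a/4\le d$ and differs from $d$, and any other divides $b/m$. So $\gcd(a,b)\mid k$. Moreover, $ab\le4md(d-1)\le L\le k$, because $L=2520$ for $d=11$ and $L\ge2^{d-1}$ for $d\ge13$. Every multiple of $\gcd(a,b)$ that is at least $ab$ is a non-negative combination of $a$ and $b$.

In each case the multiples of $m$ below $18$ divide $k$. This proves the claim.

Let $U_j$ be the set of vertices on closed walks of length $j$. Lemma 3.1, applied to $D[U_j]$, gives $\operatorname{tr}A^j\le|U_j|(c|U_j|)^{j-1}$. Thus
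$$p_j\le T\,(|U_j|/n)^j+o(1).\tag{7}$$
We may assume that $|U_a|/n\to\alpha$, and we put $\beta=1-\alpha$. By (7), $\alpha^d\ge\alpha^a\ge d^{-2}\ge2^{-d}$, so $\beta\le1/2$.

For each $b$ in the claim, $U_a\cap U_b=\emptyset$, since a common vertex would lie on a closed walk of length $k$. Each such $b$ is at least $b_0=\max(18,d)$, and $8a\le32b_0\le2^{b_0-3}$. So (7) gives
$$2\sum_{j=1}^{d-1}p_{jm}\le4T\beta^{b_0}+o(1)\le\frac{T\beta}{8a}+o(1).$$
Put $\sigma=\sum r_i^2(1-r_i)$. By (2) with $q=d$ and Lemma 3.3(b),
$$d\le S-\frac\sigma2+\frac{T\beta}{8a}+o(1).\tag{8}$$
Since $r^2-r^a\le ar^2(1-r)$, we have $\sigma\ge(S-p_a)/a$. Using $S\le T$ and $p_a\le T(1-\beta)+o(1)$, we obtain
$$S-\frac\sigma4\le\Big(1-\frac1{4a}\Big)S+\frac{p_a}{4a}\le T-\frac{T\beta}{4a}+o(1).$$
Together with (8), this gives $d\le T-\sigma/4-T\beta/(8a)+o(1)$. Hence $T\to d$, $\sigma\to0$ and $\beta=0$. Now (8) gives $S\to d$, and (6) follows.

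**Case 3: $k=4$.** Here $d=3$. Put $\zeta_i=\mu_i^2$, $f_i=|\zeta_i|+\operatorname{Re}\zeta_i\ge0$ and $f=\sum_{i\ge2}f_i$. Since $p_2=0$, we have $f=S-2\le1+o(1)$.

Let $J$ index the non-real $\zeta_i$. They occur in conjugate pairs, so $f_i\le f/2$ for $i\in J$. Since $p_4=0$,
$$1=-\sum_{i\ge2}\operatorname{Re}\zeta_i^2\le\sum_{i\in J}\Big(2f_i^2-(2f_i-|\zeta_i|)^2\Big)\le2f\max_{i\in J}f_i\le f^2 .$$
Thus $f\to1$ and $S,T\to3$. An index attaining the maximum has $f_i\to1/2$ and $|\zeta_i|\to1$. The three eigenvalues $1,\mu_i,\overline{\mu_i}$ therefore account for all but $o(1)$ of $S$. ∎

We next use this information about the spectrum to control the degrees.

**Lemma 4.2.** *Let $D$ be strongly connected with no closed walk of length $k$, and suppose that $n\to\infty$ and $\lambda=n/d-o(n)$. Then all but $o(n)$ vertices have in-degree and out-degree $n/d+o(n)$.*

*Proof.* Scale the right Perron vector $x$ to have maximum entry $1$, and put $z_v=\sqrt{x_v}$. The matrix $B$ in (1) satisfies $Bz=z$. Since $T-S\to0$, it is within $o(1)$ of a normal matrix $N$. As $\|(N^*-I)z\|=\|(N-I)z\|$, we get
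$$\sum_vx_v\Big(\frac{\deg^-(v)}\lambda-1\Big)^2=\|(B^{\mathsf T}-I)z\|^2=o(n).\tag{9}$$

Fix an integer $K\ge2$ and put $\delta=1/K$. For some $0\le s<K$, at most $\delta n$ vertices satisfy $\delta^{s+1}\le x_v<\delta^s$. Let $U=\{v:x_v\ge\delta^s\}$. The entries of $x$ outside $U$ sum to at most $2\delta^{s+1}n$, so
$$\sum_{u\in U}A_{vu}x_u\ge(\lambda-2\delta n)x_v\qquad(v\in U).$$
Hence $\lambda(D[U])\ge\lambda-2\delta n$, and Theorem 1.3 gives $|U|\ge(1-2d\delta-o(1))n$.

On $U$ we have $x_v\ge\delta^K$. So by (9), all but $o(n)$ vertices of $U$ have in-degree $n/d+o(n)$. Since $K$ is arbitrary, the assertion about in-degrees follows. For out-degrees, reverse all arcs. ∎

**Lemma 4.3.** *If $D$ is $\vec C_k$-free, $n\to\infty$ and $\lambda\ge n/d-o(n)$, then $D$ is near-cyclic.*

*Proof.* Apply Lemma 3.4 and pass to a strong component of largest spectral radius. By Theorem 1.3 it has $n-o(n)$ vertices. So we may assume the hypotheses of Lemma 4.2.

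The matrix $M=A/\lambda$ then has $\|M\|_F^2=d+o(1)$. By Schur's theorem and Lemma 4.1, $\|M-N\|_F=o(1)$ for a normal matrix $N$ with $d$ eigenvalues of modulus $1$ and all others zero. The matrix $\Pi=NN^*$ is a projection of rank $d$ with $\Pi N\Pi=N$. So $P=MM^{\mathsf T}$ satisfies
$$\|P\|_F^2=d+o(1),\qquad\|PMP-M\|_F=o(1).\tag{10}$$

Let $\kappa(u,v)=\lambda^2P_{uv}$ be the number of common out-neighbors of $u$ and $v$. Lemma 4.2 gives $\sum\kappa(u,v)=n^3/d^2+o(n^3)$, and (10) gives $\sum\kappa(u,v)^2=n^4/d^3+o(n^4)$. Thus
$$\sum_{u,v}\kappa(u,v)\big(n/d-\kappa(u,v)\big)=o(n^4).$$
Since $\kappa(u,v)\le\deg^+(u)$, it follows that all but $o(n^2)$ pairs have $\kappa(u,v)=o(n)$ or $\kappa(u,v)=n/d+o(n)$.

Set aside $o(n)$ vertices so that each remaining vertex $u$ has out-degree $n/d+o(n)$ and lies in $o(n)$ exceptional pairs. Summing the in-degrees of the out-neighbors of $u$ gives $\sum_v\kappa(u,v)=n^2/d^2+o(n^2)$. Hence the set $W(u)$ of remaining vertices $v$ with $\kappa(u,v)=n/d+o(n)$ has size $n/d+o(n)$. Its members have the same out-neighborhood as $u$, up to $o(n)$ vertices.

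We can now greedily choose remaining vertices $u_1,\dots,u_d$ with $\kappa(u_i,u_j)=o(n)$ for $i\ne j$. The sets $W(u_i)$ are disjoint and cover $n-o(n)$ vertices. Extend them to a partition, and let $Q$ be the orthogonal projection onto the vectors constant on each part. Then $\|P-Q\|_F=o(1)$, so (10) gives $\|QMQ-M\|_F=o(1)$.

This says that the arc density from any part to any part, including itself, is $o(1)$ or $1-o(1)$. By Lemma 4.2, the dense pairs define a permutation of the $d$ parts. A cycle of this permutation of length less than $d$ would have length dividing $k$, and would yield a copy of $\vec C_k$. So the permutation is a $d$-cycle. ∎

In a near-cyclic digraph, the weight of a vertex is asymptotically the product of its left and right Perron entries. It measures the contribution of that vertex to $\lambda$.

**Lemma 4.4.** *If $D$ is near-cyclic, then $\lambda=n/d+o(n)$. If $D'$ is obtained from $D$ by deleting a set $H$ of $O(1)$ vertices and $o(n)$ further arcs, then*
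$$\lambda(D)-\lambda(D')=\frac1d\sum_{h\in H}w(h)+o(1).$$

*Proof.* Let $\xi_i$ be the indicator vector of $V_i$, scaled to unit length. In operator norm, $A$ is within $o(n)$ of $A_0=\frac nd\sum_i\xi_i\xi_{i+1}^{\mathsf T}$. This matrix is normal, and its nonzero eigenvalues are $n/d$ times the $d$th roots of unity, each simple. So $\lambda\le n/d+o(n)$. The reverse inequality follows from Lemma 3.1 with $j=d$.

Let $x$ be a non-negative right eigenvector for $\lambda$ with $\|x\|^2=n$. Then $\|(A_0-\frac ndI)x\|=o(n)\|x\|$, so $\|x-\mathbf 1\|^2=o(n)$. The eigenvalue equation now gives
$$x_v=\frac dn\deg^+(v)+o(1)\qquad\text{for every }v.$$

Regard $D'$ as a digraph on $V(D)$ in which the vertices of $H$ are isolated. Let $A'$ be its adjacency matrix, and let $y$ be a non-negative left eigenvector for $\lambda(D')$ with $\|y\|^2=n$. In the same way, $\|y-\mathbf 1\|^2=o(n)$ and the entries of $y$ are bounded. Also $y$ vanishes on $H$. Therefore
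$$\big(\lambda(D)-\lambda(D')\big)\,y^{\mathsf T}x=y^{\mathsf T}(A-A')x=\sum_{h\in H}\deg^-(h)\,x_h+o(n)=\frac nd\sum_{h\in H}w(h)+o(n).$$
Since $y^{\mathsf T}x=n+o(n)$, the result follows. ∎

From now on $k\ne4$, and $D$ is a $\vec C_k$-free digraph with $\lambda(D)=\mathrm{spex}(n,\vec C_k)$, where $n\to\infty$. A balanced blow-up gives $\lambda\ge\lfloor n/d\rfloor$, so $D$ is near-cyclic by Lemma 4.3. Let $V_i$ be its parts.

**Lemma 4.5.** *Every vertex of $D$ has weight at least $1-o(1)$.*

*Proof.* Let $v$ have minimum weight. There are sets $X\subseteq V_0\setminus\{v\}$ and $Y\subseteq V_2\setminus\{v\}$, each of size $n/d-o(n)$, such that every vertex of $X$ sends arcs to all but $o(n)$ vertices of $V_1$, and every vertex of $Y$ receives arcs from all but $o(n)$ vertices of $V_1$. Form $D^*$ by replacing the arcs at $v$ with all arcs from $X$ to $v$ and from $v$ to $Y$.

A copy of $\vec C_k$ in $D^*$ would contain a path $u\to v\to u'$ with $u\in X$ and $u'\in Y$. Any of $n/d-o(n)$ vertices of $V_1$ could replace $v$ in it, giving a copy in $D$. So $D^*$ is $\vec C_k$-free.

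We have $D^*-v=D-v$, and $v$ has weight $1+o(1)$ in $D^*$. By Lemma 4.4,
$$0\le\lambda(D)-\lambda(D^*)=\frac{w(v)-1}{d}+o(1).\qquad∎$$

Fix $\varepsilon>0$. A *detour* from $V_i$ to $V_j$ is one of the following.

1. A vertex with at least $\varepsilon n$ in-neighbors in $V_i$ and at least $\varepsilon n$ out-neighbors in $V_j$. Its *shift* is $2+i-j\in\mathbb Z_d$.
2. An arc $uv$ such that $u$ has at least $\varepsilon n$ in-neighbors in $V_i$, and $v$ sends arcs to all but $o(n)$ vertices of $V_j$. Its shift is $3+i-j$.

**Lemma 4.6.** *For large $n$, no collection of vertex-disjoint detours has shifts summing to $k$ in $\mathbb Z_d$.*

*Proof.* Take a smallest such collection $Q_1,\dots,Q_t$, where $Q_s$ goes from $V_{i_s}$ to $V_{j_s}$. Any $d$ elements of $\mathbb Z_d$ have a nonempty subsequence with sum zero, so $1\le t\le d-1$.

We join the detours in cyclic order. The $s$th connecting path runs from an out-neighbor of $Q_s$ in $V_{j_s}$ to an in-neighbor of $Q_{s+1}$ in $V_{i_{s+1}}$. Choose its length congruent to $i_{s+1}-j_s$, in $\{1,\dots,d\}$ if $Q_s$ is a vertex and in $\{0,\dots,d-1\}$ if $Q_s$ is an arc. The total length of the cycle is then congruent to $k$ and at most $(d-1)(d+2)$.

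For $d=2,3,4,5,7$ we have $k\ge3,8,18,36,120$ respectively, and for $d\ge8$ we have $k\ge2^{d-1}$. So $k\ge d^2-1$. The total length is therefore less than $k+d$, and hence at most $k$. Increase one of the chosen lengths by a multiple of $d$ to make the total exactly $k$.

The paths can be chosen one at a time. For a prescribed length $\ell\ge1$, the blow-up has $\Omega(n^{\ell+1})$ suitable paths. Only $o(n^{\ell+1})$ of them use an arc missing from $D$, or meet a detour or an earlier path. For $\ell=0$, the two neighborhoods share at least $\varepsilon n-o(n)$ vertices. We obtain a copy of $\vec C_k$, a contradiction. ∎

Applying Lemma 3.5 to the pairs $(\{\text{shift}\},\{0\})$ now shows that
$$D\text{ has at most }d-2\text{ vertex-disjoint detours with nonzero shift.}\tag{11}$$

**Lemma 4.7.** *After passing to a subsequence and changing the parts in $o(n)$ vertices, there is a set $H$ of fixed size such that the $V_i$ partition $V(D)\setminus H$ and the following hold.*

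*(a) For each $v\in V_i$, the in-neighborhood and out-neighborhood of $v$ differ from $V_{i-1}$ and $V_{i+1}$, respectively, in $o(n)$ vertices.*

*(b) For each $h\in H$ there are sets $I_h,J_h\subseteq\mathbb Z_d$ such that $h$ has $\Omega(n)$ in-neighbors in $V_i$ for $i\in I_h$ and $o(n)$ for $i\notin I_h$, and likewise for out-neighbors and $J_h$. The pairs $(I_h+2,-J_h)$, $h\in H$, form an admissible family.*

*(c) Only $o(n)$ arcs of $D-H$ are* stray, *meaning that they do not go from a part $V_i$ to $V_{i+1}$.*

*Proof.* Write $\deg^\pm(v,V_i)$ for the number of out- or in-neighbors of $v$ in $V_i$, and let
$$s(v)=\frac1n\max_{j\ne i+2}\min\{\deg^-(v,V_i),\deg^+(v,V_j)\}.$$
List the vertices in decreasing order of $s(v)$. Since (11) holds for every fixed $\varepsilon$, we have $s(v)=o(1)$ beyond the first $d-2$ vertices. Pass to a subsequence along which all the ratios $\deg^\pm(v,V_i)/n$ converge for these $d-2$ vertices.

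Let $H$ consist of those with $\lim s(v)>0$, and let $I_h$ and $J_h$ record the positive limits. Then $I_h+2-J_h$ contains a nonzero element, and (b) follows from Lemma 4.6.

Let $v\notin H$. By Lemma 4.5, $v$ has at least $n/(3d^3)$ in-neighbors in some $V_i$, and at least as many out-neighbors in some $V_j$. As $s(v)=o(1)$, we have $j=i+2$. For the same reason, $v$ has only $o(n)$ in-neighbors outside $V_i$ and $o(n)$ out-neighbors outside $V_{i+2}$. Lemma 4.5 then shows that these neighborhoods contain all but $o(n)$ vertices of $V_i$ and $V_{i+2}$. Place $v$ in $V_{i+1}$. Since $D$ is near-cyclic, doing this for all $v\notin H$ moves only $o(n)$ vertices. This gives (a) and preserves (b).

By (a), a stray arc from $V_i$ to $V_j$ is a detour with shift $1+i-j\ne0$. By (11), some set of at most $2(d-2)$ vertices outside $H$ meets every stray arc. Each of them meets $o(n)$ stray arcs by (a), proving (c). ∎

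## 5 Proof of Theorem 1.2

For the lower bound, take an admissible family $(X_s,Y_s)$, $1\le s\le\tau(d)$, with equality in Lemma 3.5. Start with a balanced blow-up of $\vec C_d$ on $n-\tau(d)$ vertices. For each $s$, add a vertex $h_s$ that receives all arcs from the parts $V_i$ with $i+2\in X_s$ and sends all arcs to the parts $V_j$ with $-j\in Y_s$.

Modulo $d$, the length of a cycle is the sum of the numbers $2+i-j$ over its passages $V_i\to h_s\to V_j$. By admissibility, the digraph is $\vec C_k$-free. The spectral radius of a blow-up is the geometric mean of its part sizes. So Lemma 4.4 gives
$$\mathrm{spex}(n,\vec C_k)\ge\frac{n-\tau(d)}d+\frac1d\sum_s|X_s||Y_s|+o(1)=\frac{n+\gamma(d)}d+o(1).\tag{12}$$

For the remaining assertions, it suffices to show that every sequence of extremal digraphs with $n\to\infty$ has a subsequence satisfying them. Take the subsequence given by Lemma 4.7. Deleting $H$ and the stray arcs leaves a subdigraph of a blow-up, whose spectral radius is at most $(n-|H|)/d$. Also $w(h)\le|I_h||J_h|+o(1)$. By Lemmas 4.4 and 3.5,
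$$d\,\lambda(D)\le n+\sum_{h\in H}(w(h)-1)+o(1)\le n+\sum_{h\in H}(|I_h||J_h|-1)+o(1)\le n+\gamma(d)+o(1).$$
Together with (12), this proves the formula.

It also shows that the family $(I_h+2,-J_h)$ gives equality in Lemma 3.5, so $|H|=\tau(d)$. Moreover, $w(h)\to|I_h||J_h|$. Thus only $o(n)$ arcs are missing from $V_i$ to $h$ for $i\in I_h$, or from $h$ to $V_j$ for $j\in J_h$.

Suppose that $D-H$ has a stray arc. It is a detour, disjoint from $H$, with a nonzero shift $e$. By Lemma 4.6, adding the pair $(\{e\},\{0\})$ keeps the family admissible. This gives equality in Lemma 3.5 with $\tau(d)+1$ pairs, which is impossible.

Suppose next that some $h\in H$ has an out-neighbor $u\in V_j$ with $j\notin J_h$. For each $i\in I_h$, the arc $hu$ is a detour from $V_i$ to $V_{j+1}$, with shift $2+i-j$. So the family remains admissible when $j$ is added to $J_h$. Its sum then exceeds $\gamma(d)$, again a contradiction. Reversing all arcs shows that $h$ has no in-neighbor in $V_i$ for $i\notin I_h$.

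Finally, form $D^+$ by adding all missing arcs from $V_i$ to $V_{i+1}$, from $V_i$ to $h$ for $i\in I_h$, and from $h$ to $V_j$ for $j\in J_h$. Suppose that $D^+$ contains $\vec C_k$. Replace each vertex of this cycle outside $H$ by an independent random vertex of the same part. With probability $1-o(1)$, the result is a copy of $\vec C_k$ in $D$. Hence $D^+$ is $\vec C_k$-free. It is also strongly connected, so the Perron–Frobenius theorem and the maximality of $\lambda(D)$ give $D=D^+$. This proves (a) and (b).

If $k$ is odd, then $d=2$ and $H=\emptyset$. In that case $\lambda(D)=\sqrt{|V_0||V_1|}$, which is largest exactly when the parts are balanced. ∎

## 6 Conclusion

We have determined $\mathrm{spex}(n,\vec C_k)$ up to $o(1)$ for all but five lengths $k\ge3$, and exactly for odd $k$ and large $n$. For even $k$ we have not determined the exact part sizes, the best choice of the sets $I_h,J_h$, or the arcs inside $H$.

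At least two of the five lengths are true exceptions. For $k=4$, Lemmas 4.3 and 4.4 give $\mathrm{spex}(n,\vec C_4)=n/3+o(n)$, but the formula of Theorem 1.2 fails. To see this, add to a balanced blow-up of $\vec C_3$ three vertices $h_i$ with $V_i\to h_i\to V_i\cup V_{i+2}$. A $4$-cycle would need two passages of the form $V_i\to h_i\to V_i$ with the same $i$, so there is none. By Lemma 4.4, the spectral radius is $n/3+1+o(1)$.

For $k=6$ even the leading term changes. As observed in [8], a balanced blow-up of $\vec C_4$ remains $\vec C_6$-free when all arcs are added from one half of a part to the other half. When $8\mid n$, its spectral radius is $zn/4$, where $z$ is the positive root of $z^5=z+1/4$. This exceeds $0.263n$.

The leading term for $k=6$ remains open, as does the question whether Theorem 1.2 holds for $k\in\{12,24,60\}$. It would also be interesting to treat odd $k$ when opposite arcs are forbidden. Power sums of eigenvalues have been used to count cycles in tournaments [7], and may be useful there as well.
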